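# The product rule for enriched monomial quasisymmetric functions by a direct count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva proved a product rule for the enriched monomial basis of QSym using enriched $P$-partitions of weighted posets. We prove the rule directly from the definition, in half a page. The proof rests on two facts: a word in $a,b$ with no factor $ba$ is in alphabetical order, and $|A\cup B|+|A\cap B|=|A|+|B|$. The same count proves the $q$-analogue over any commutative ring.

## 1. The theorem

We work with power series in $x_1,x_2,\dots$ over an arbitrary commutative ring. A *composition* is a sequence $\gamma=(\gamma_1,\dots,\gamma_N)$ of $\ell(\gamma)=N\ge 0$ positive integers. A *coarsening* of $\gamma$ is obtained by turning any set of its commas into plus signs. Write $x_k^\gamma=x_{k_1}^{\gamma_1}\cdots x_{k_N}^{\gamma_N}$. The monomial and enriched monomial quasisymmetric functions are

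$$
M_\gamma=\sum_{k_1<\dots<k_N}x_k^\gamma,
\qquad
\eta_\gamma=\sum_{\delta\text{ a coarsening of }\gamma}2^{\ell(\delta)}M_\delta .
\tag{1}
$$

Fix compositions $\alpha=(\alpha_1,\dots,\alpha_n)$ and $\beta=(\beta_1,\dots,\beta_m)$. Let $W$ be the set of words with $n$ letters $a$ and $m$ letters $b$. Each $w\in W$ gives a shuffle $\gamma(w)$ of $\alpha$ and $\beta$: replace the $a$'s by $\alpha_1,\dots,\alpha_n$ and the $b$'s by $\beta_1,\dots,\beta_m$, in order. Put

$$
P(w)=\{\,p : 1<p<n+m,\ \ w_pw_{p+1}=ba\,\}.
$$

For $I\subseteq P(w)$, let $\gamma(w,I)$ be the coarsening of $\gamma(w)$ in which, for each $p\in I$, both commas adjacent to the $p$-th part become plus signs.

**Theorem 1** (Grinberg–Vassilieva [GV21, Theorem 5]). *For all compositions $\alpha$ and $\beta$,*

$$
\eta_\alpha\eta_\beta=\sum_{w\in W}\ \sum_{I\subseteq P(w)}(-1)^{|I|}\,\eta_{\gamma(w,I)} .
\tag{2}
$$

For example, the words $aab$, $aba$, $baa$ give
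$$\eta_{(1,2)}\eta_{(2)}=\eta_{(1,2,2)}+\bigl(\eta_{(1,2,2)}-\eta_{(5)}\bigr)+\eta_{(2,1,2)}.$$

In [GV21], $\gamma(w,I)$ is written $\gamma^{\downarrow\downarrow I}$. The index set printed there can also contain the last position $n+m$, where this operation is undefined. That position has to be omitted, as it is in the authors' later statement [GV22, Corollary 1].

## 2. Earlier proofs and what is new

Hsiao [H] introduced the $\eta_\gamma$, up to sign, for compositions with odd parts, and computed their products. For arbitrary compositions the following approaches are known.

**Posets.** The proof in [GV21], extended to a parameter $q$ in [GV22], develops a weighted version of Stembridge's enriched $P$-partitions [S]. It has four steps:

1. Identify $\eta_\gamma$ with the generating function of a weighted chain.
2. Prove a shuffle theorem for such generating functions by recursively splitting a poset.
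3. Evaluate the generating function of an arbitrarily labelled chain by summing over signs.
4. Apply inclusion–exclusion over its peaks.

**Duality.** In [GV23], Grinberg and Vassilieva study the dual basis in the Hopf algebra of noncommutative symmetric functions and deduce three equivalent forms of the rule. Bouillot, Novelli and Thibon [BNT] had constructed another basis with the same structure constants, using this duality and a formal group law.

**Induction.** Yamamoto's earlier theorem on the $t$-harmonic product [Y, Theorem 3.6], taken at $t=1/2$ and rescaled, gives a recursive form of the rule. Its inductive proof combines a ten-term expansion with three auxiliary identities. To reach (2), one also needs the quasi-shuffle rule for the $M_\gamma$ and must solve the recursion.

**Supercharacters.** Jung and Oh [JO] use supercharacter theory to obtain a product rule for a two-parameter basis that specializes to the enriched $q$-monomials.

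**What is new.** The contribution of this note is the proof; the formulas are known. We replace steps 1–3 of the poset proof by the following observation:

> Among the rearrangements of a nonempty word in $a,b$, the number that are in alphabetical order from the second letter on equals the number of distinct letters in the word.

The resulting proof uses no posets, signed alphabets, induction or duality. It assumes no product rule for any other basis and cites no lemma. I have not found this argument in the literature.

Two elementary ingredients are shared with [GV21], and both are proved below: the restatement (3) of the definition, and inclusion–exclusion, which here is the single line (4). Treating each value of the summation index separately is also a familiar device. In [GV22] it serves to count signs for a fixed shuffle, whereas we count the shuffles themselves.

## 3. The proof

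From now on $i,j,k$ denote weakly increasing sequences of positive integers, and $\|k\|$ is the number of distinct entries of $k$. The bracket $[\,\cdot\,]$ is $1$ if the statement inside holds and $0$ otherwise. In every sum below, each monomial occurs finitely often.

Definition (1) says that

$$
\eta_\gamma=\sum_{k_1\le\dots\le k_N}2^{\|k\|}x_k^\gamma .
\tag{3}
$$

Indeed, the sequences with $k_p=k_{p+1}$ at exactly a given set of commas contribute $2^{\ell(\delta)}M_\delta$, where $\delta$ is the corresponding coarsening. Moreover, $x_v^{c+d}=x_v^cx_v^d$, and repeating an entry of $k$ does not change $\|k\|$. Hence:

$(*)$ *Turning some commas of $\gamma$ into plus signs restricts the sum (3) to those $k$ with $k_p=k_{p+1}$ at each of these commas.*

**Proof of Theorem 1.** By $(*)$, the right side of (2) equals

$$
\sum_{w,k}2^{\|k\|}\,x_k^{\gamma(w)}\prod_{p\in P(w)}\bigl(1-[k_{p-1}=k_p=k_{p+1}]\bigr),
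\tag{4}
$$

as one sees by expanding the product.

Give the letter $w_p$ the subscript $k_p$. Let $i$ be the sequence of subscripts of the $a$'s and $j$ that of the $b$'s, so that $x_k^{\gamma(w)}=x_i^\alpha x_j^\beta$. We group the terms of (4) by $(i,j)$.

Fix any $i$ and $j$ of lengths $n$ and $m$, and let $A$ and $B$ be their sets of entries. Then $k$ must be the sorted merge of $i$ and $j$, so $\|k\|=|A\cup B|$. To choose $w$ is to arrange, independently for each $v\in A\cup B$, the *block* of letters with subscript $v$.

The product in (4) is $0$ if some block has a factor $ba$ starting after its first letter, and is $1$ otherwise. So a term survives exactly when every block is in alphabetical order from its second letter on. Only the first letter of each block remains to be chosen. There are two choices if $v\in A\cap B$, and one otherwise. The pair $(i,j)$ therefore contributes

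$$
2^{|A\cup B|}\,2^{|A\cap B|}\,x_i^\alpha x_j^\beta
=\bigl(2^{|A|}x_i^\alpha\bigr)\bigl(2^{|B|}x_j^\beta\bigr).
$$

By (3), the sum over all $i$ and $j$ is $\eta_\alpha\eta_\beta$. $\qquad\blacksquare$

**Example.** For $i=(1,2,2)$ and $j=(2,2,3)$, two of the six arrangements survive:

$$
a_1\mid a_2a_2b_2b_2\mid b_3
\qquad\text{and}\qquad
a_1\mid b_2a_2a_2b_2\mid b_3 .
$$

Each has weight $2^3$, for a total of $16=2^{\|i\|}2^{\|j\|}$.

## 4. The $q$-analogue and the other forms of the rule

The proof of Theorem 1 is complete. This section shows that the same count gives the more general statements reached by the longer proofs.

Let $q$ be any element of the base ring. Following [GV22], put

$$
\eta^{(q)}_\gamma=\sum_k(q+1)^{\|k\|}x_k^\gamma .
$$

Let $D(w)=\{p: 1\le p<n+m,\ w_pw_{p+1}=ba\}$, so that $P(w)=D(w)\setminus\{1\}$. For disjoint $I\subseteq P(w)$ and $H\subseteq D(w)$, define $\gamma(w,I,H)$ like $\gamma(w,I)$, but also turn the comma after the $p$-th part of $\gamma(w)$ into a plus sign for each $p\in H$.

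**Theorem 2** ([GV22, Corollary 1]). *Summing over all $w\in W$ and all such disjoint $I,H$, we have*

$$
\eta^{(q)}_\alpha\eta^{(q)}_\beta=\sum_{w,I,H}(-q)^{|I|}(q-1)^{|H|}\,\eta^{(q)}_{\gamma(w,I,H)} .
\tag{5}
$$

*Proof.* Property $(*)$ holds for $\eta^{(q)}$ for the same reason as before. With the convention $k_0=0$, the right side of (5) is therefore

$$
\sum_{w,k}(q+1)^{\|k\|}x_k^{\gamma(w)}
\prod_{p\in D(w)}\bigl(1+(q-1)[k_p=k_{p+1}]-q\,[k_{p-1}=k_p=k_{p+1}]\bigr).
$$

An occurrence of $ba$ contributes the factor $1$ if it straddles two blocks, $q$ if it forms the first two letters of a block, and $0$ otherwise. So only the arrangements found above can contribute. For $v\in A\cap B$, the block starting with $a$ has weight $1$ and the block starting with $b$ has weight $q$. For any other $v$, the unique block has weight $1$. Hence $(i,j)$ contributes $x_i^\alpha x_j^\beta$ times

$$
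(q+1)^{|A\cup B|}(1+q)^{|A\cap B|}=(q+1)^{|A|}(q+1)^{|B|}.
$$

Summing over $i$ and $j$ proves (5). $\qquad\blacksquare$

The "stufufuffle" form of [GV23, §5] is a reindexing of (5). For $t\ge0$ put

$$
c(t+1,t)=c(t,t+1)=(-q)^t,\qquad c(t+1,t+1)=(q-1)(-q)^t,
$$

and let $c$ vanish on all other pairs, including $(0,0)$. Write $|\gamma|$ for the sum of the parts of $\gamma$.

**Corollary 3.** *We have*

$$
\eta^{(q)}_\alpha\eta^{(q)}_\beta
=\sum\ \Bigl(\prod_{h=1}^s c\bigl(\ell(\alpha^h),\ell(\beta^h)\bigr)\Bigr)\,
\eta^{(q)}_{(|\alpha^1|+|\beta^1|,\ \dots,\ |\alpha^s|+|\beta^s|)},
\tag{6}
$$

*summed over all $s\ge0$ and all ways to cut $\alpha=\alpha^1\cdots\alpha^s$ and $\beta=\beta^1\cdots\beta^s$ into consecutive, possibly empty, pieces.*

*Proof.* Occurrences of $ba$ cannot overlap. So a triple $(w,I,H)$ is the same as a string of tokens $a$, $b$, $(ba)_H$, $(ba)_I$ that contains $n$ letters $a$ and $m$ letters $b$ and does not begin with $(ba)_I$.

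Each part of $\gamma(w,I,H)$ comes from a segment consisting of one token $a$, $b$ or $(ba)_H$, followed by $t\ge0$ tokens $(ba)_I$. The numbers $(u,v)$ of $a$'s and $b$'s in the segment are respectively $(t+1,t)$, $(t,t+1)$ or $(t+1,t+1)$. They determine the segment, and its weight in (5) is $c(u,v)$. Indexing the terms of (5) by their sequences of pairs $(u,v)$ gives (6). $\qquad\blacksquare$

Finally, let $\alpha\star\beta$ be the formal linear combination of compositions on the right of (6). Suppose $\alpha=(\alpha_1)\alpha'$ and $\beta=(\beta_1)\beta'$, where juxtaposition is concatenation. Separate the terms whose first pieces have lengths $(1,0)$, $(0,1)$ or $(1,1)$. For the rest, use $c(u+1,v+1)=-q\,c(u,v)$, valid for $(u,v)\ne(0,0)$. This gives

$$
\alpha\star\beta=(\alpha_1)(\alpha'\star\beta)+(\beta_1)(\alpha\star\beta')
+(q-1)\cdot(\alpha_1+\beta_1)(\alpha'\star\beta')-q\,\zeta_{\alpha_1+\beta_1}(\alpha'\star\beta').
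$$

Here the linear map $\zeta_d$ adds $d$ to the first part of a composition and kills the empty composition. This is the recursion of [BNT] with parameters $q-1$ and $-q$, and, up to rescaling, that of [Y].

## 5. Basis, coproduct and antipode

The other structural results of [GV21] on the $\eta_\gamma$ also follow directly from (1) and (3). They were not used above. We record them for completeness and claim no novelty.

**Basis.** By (1), $\eta_\gamma$ is $2^{\ell(\gamma)}M_\gamma$ plus a combination of $M_\delta$ of the same degree with fewer parts. By triangularity, the $\eta_\gamma$ form a basis of QSym when $2$ is invertible.

**Coproduct.** The coproduct is evaluation on the ordered alphabet $x_1<x_2<\dots<y_1<y_2<\cdots$. In (3), cut $k$ where it passes from the $x$'s to the $y$'s. The numbers of distinct entries add, so $\Delta\eta_\gamma=\sum_{\gamma=\delta\varepsilon}\eta_\delta\otimes\eta_\varepsilon$.

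**Antipode.** The antipode satisfies $S(M_\delta)=(-1)^{\ell(\delta)}\sum_\varepsilon M_{\operatorname{rev}\varepsilon}$, where $\varepsilon$ runs over the coarsenings of $\delta$ and rev denotes reversal [GR, Theorem 5.1.11]. Fix a coarsening $\varepsilon$ of $\gamma$ and sum over the $\delta$ between them. The coefficient of $M_{\operatorname{rev}\varepsilon}$ in $S(\eta_\gamma)$ is

$$
(-2)^{\ell(\varepsilon)}(1-2)^{\ell(\gamma)-\ell(\varepsilon)}=(-1)^{\ell(\gamma)}2^{\ell(\varepsilon)}.
$$

Hence $S(\eta_\gamma)=(-1)^{\ell(\gamma)}\eta_{\operatorname{rev}\gamma}$.
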